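\documentclass[a4paper,12pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,booktabs}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\newtheorem{rmk}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\title{Logit Is the Only Additive Perturbed Utility Model with a Random Utility Foundation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which additive perturbed utility models can be generated by random utility maximization. If the choice probabilities are rationalizable on every finite set of alternatives, then the cost of randomizing is entropy and the model is logit. This holds even when costs differ across alternatives, zero probabilities are allowed, and the distribution of preferences is unrestricted. Rationalizability on $n$ alternatives limits an observable departure from logit to order $n^{-1/2}$, while a departure of order $n^{-1}$ remains possible. The same argument shows that CES is the only Kimball, indirectly implicitly additive, or single-aggregator demand system with a discrete choice foundation in markets of every size.
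\end{abstract}

\begin{quote}
\textbf{Keywords:} Stochastic Choice, Perturbed Utility, Random Utility, Logit, Kimball Demand

\textbf{JEL:} C25, D01, D11
\end{quote}

\section{Introduction}

People who face the same options do not all choose the same one. Commuters divide between routes, and shoppers between brands. Economists have two standard accounts of the resulting frequencies. Under \emph{random utility}, preferences vary and each person takes the best available option. Under \emph{perturbed utility}, a single agent chooses the frequencies and pays a convex cost for concentrating them. The logit model has both interpretations: it arises from Gumbel taste shocks, and also from an entropy cost (Anderson, de Palma and Thisse, 1992).

Whether other models have both interpretations matters in applications. The additive perturbed utility model of Fudenberg, Iijima and Strzalecki (2015) replaces entropy by an arbitrary convex cost, summed over alternatives. It relaxes the substitution patterns of logit, yet it can still be solved by finding one number for each menu. For this reason it also appears in operations research, as the marginal distribution model (Natarajan, Song and Teo, 2009), and in trade and macroeconomics, as single-aggregator demand (Matsuyama and Ushchev, 2017). An analyst who fits such a model to market shares would like to know whether any population of ordinary maximizers could produce its predictions.

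The difficulty is that random utility is a very permissive hypothesis. Its content is a system of exponentially many alternating sums (Block and Marschak, 1960; Falmagne, 1978), and perturbed utility defines each term of these sums only implicitly. Particular costs can be checked in particular markets, but this leaves the general question open: which cost functions always yield choices that are consistent with random utility?

In this paper, we show that only entropy does. Earlier work establishes that the two classes differ. Hofbauer and Sandholm (2002) show that smooth additive taste shocks always have a perturbed utility representation, with a cost that need not be additive. They also show that the cost $-\sum_x\log p_x$ corresponds to no additive shocks once there are four alternatives. Feng, Li and Wang (2017) trace the difference to the signs of higher derivatives. Jaffe and Weyl (2010) and Armstrong and Vickers (2015) study such restrictions for demand systems, and a recent preprint (arXiv:2612.17151) asks when the entmax family can be sampled with additive noise. Closest to us, Fudenberg, Iijima and Strzalecki (2015) and Ruan, Li, Murthy and Natarajan (2022) vary the menu and allow any distribution of preferences. They show that neither class contains the other. To our knowledge, the costs that always lead to the intersection have not been characterized before.

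Our argument rests on one feature of random utility: an alternative is best in a union of menus exactly when it beats each part. When a market contains many copies of each part, the probability of this event is nearly an average of products. A second difference of choice probabilities is then nearly an average of squares. This is the second-moment calculation behind de Finetti's theorem (see Diaconis and Freedman, 1980). Copies of alternatives have long been used to examine logit, both to criticize it (Debreu, 1960) and to characterize it (Yellott, 1977; see also Gul, Natenzon and Pesendorfer, 2014). What is new here is the observation that additive perturbed utility makes the second difference vanish \emph{exactly}, which forces the square to vanish too.

Section~\ref{sec:frame} sets out the two models. Section~\ref{sec:main} derives the inequality and the characterization. We allow costs that differ across alternatives and costs that produce zero probabilities, so the result also covers the marginal distribution model.

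Since the characterization uses markets of every size, one may ask what remains when the size is bounded. Section~\ref{sec:finite} shows that no bound suffices for the exact conclusion, but that an approximate version holds with an explicit error that does not depend on the cost.

Finally, Section~\ref{sec:demand} turns to the three classes of homothetic demand that are commonly used in place of CES (Matsuyama, 2023), including that of Kimball (1995). In each class, CES is the only system that can be obtained by aggregating discrete choices.

\section{The framework}\label{sec:frame}

\subsection{Preliminaries}

Let $J$ be a nonempty set of types. An alternative $x$ has a type $j(x)\in J$ and a utility $u_x\in\R$, and every such pair is available. Distinct alternatives with the same type and utility are \emph{copies}. A \emph{menu} is a finite nonempty set of alternatives. We write $A+B$ for a disjoint union of copies of $A$ and $B$, and $kA$ for a disjoint union of $k$ copies of $A$. We drop the braces around singletons.

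\begin{definition}[Choice Model]
A choice model $\rho$ assigns to each menu $A$ a probability distribution $\rho(\cdot|A)$ on $A$, which is unchanged when alternatives are replaced by copies.
\end{definition}

We use a weak notion of consistency with random utility.

\begin{definition}[Random Utility Foundation]
A choice model is $n$-rationalizable if, for every menu $X$ with $|X|\le n$, there is a random linear order $\succ$ on $X$ such that
\[
\rho(x|A)=\Pr\bigl(x\succ y\text{ for all }y\in A\setminus\{x\}\bigr)\qquad\text{for all }x\in A\subseteq X .
\]
It has a random utility foundation if it is $n$-rationalizable for every $n$.
\end{definition}

The distribution of $\succ$ may depend on $X$ in any way. In particular, it need not come from shocks added to the numbers $u_x$, and no independence is assumed.

A model is \emph{logit} if $\rho(x|A)$ is proportional to $K_{j(x)}e^{u_x/\eta}$ for some constants $\eta>0$ and $K_j>0$. Logit has a random utility foundation. Indeed, give the alternatives independent exponential clocks with these rates, and rank them in the order in which the clocks ring.

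\subsection{Additive Perturbed Utility}

A \emph{cost function} is a continuous map $c:[0,1]\to\R\cup\{+\infty\}$ that is finite, strictly convex and continuously differentiable on $(0,1)$. We do not require $c'(0^+)=-\infty$.

\begin{definition}[Additive Perturbed Utility]
Given cost functions $(c_j)_{j\in J}$, the additive perturbed utility (APU) model is defined, for $|A|\ge2$, by
\[
\rho(\cdot|A)=\operatorname*{arg\,max}_{p\in\Delta(A)}\ \sum_{x\in A}\bigl[u_xp_x-c_{j(x)}(p_x)\bigr].
\]
\end{definition}

The model of Fudenberg, Iijima and Strzalecki (2015) has one type. The marginal distribution model allows several.

Let $g_j:\R\to[0,1]$ be the inverse of $c_j'$, extended by $0$ below the range of $c_j'$ and by $1$ above it. The function $g_j$ is continuous and nondecreasing, and it is strictly increasing where its value lies in $(0,1)$. Moreover, $g_j(s)$ is the unique maximizer of $sp-c_j(p)$ on $[0,1]$. It follows that
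\begin{equation}\tag{APU}\label{eq:apu}
\rho(x|A)=g_{j(x)}(u_x-\lambda)\quad\text{for any $\lambda$ such that}\quad\sum_{y\in A}g_{j(y)}(u_y-\lambda)=1 .
\end{equation}
Such a $\lambda$ exists by the intermediate value theorem. We call it an \emph{index} of the menu.

\section{Random Utility Foundations}\label{sec:main}

We proceed in two steps. We first derive a restriction that every rationalizable model obeys. We then apply it to menus that share an index.

\subsection{The Replica Inequality}

Fix an alternative $x$ in a menu $B$, and let $Y$ and $Z$ be two further menus, which we think of as rival blocks. The next result bounds how differently the two blocks can affect $x$.

\begin{prop}[Replica Inequality]\label{prop:replica}
Let $D$ be a menu or the empty set, and let $N\ge2$. If $\rho$ is $n$-rationalizable with $n\ge|B|+|D|+N(|Y|+|Z|)$, then
\begin{multline}\tag{RI}\label{eq:ri}
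\bigl[\rho(x|B+D+Y)-\rho(x|B+D+Z)\bigr]^2\\
\le\rho(x|B+2Y)-2\rho(x|B+Y+Z)+\rho(x|B+2Z)+\frac1{2(N-1)} .
\end{multline}
\end{prop}

\begin{proof}
Take a random order that rationalizes $\rho$ on $B+D+NY+NZ$. Let $I$ be the indicator that $x$ is best in $B$, and $I_D$ the indicator that $x$ beats every member of $D$. Let $a$ be the fraction of the $N$ copies of $Y$ that lie entirely below $x$, and define $b$ in the same way for $Z$. Averaging over copies gives
\[
\E[I\,I_D\,(a-b)]=\rho(x|B+D+Y)-\rho(x|B+D+Z),\qquad \E[I\,ab]=\rho(x|B+Y+Z).
\]
Among the pairs of distinct copies of $Y$, the fraction lying entirely below $x$ is
\[
\frac{Na(Na-1)}{N(N-1)}=a^2-\frac{a(1-a)}{N-1}.
\]
Hence $\E[I\,a^2]\le\rho(x|B+2Y)+\frac1{4(N-1)}$, and likewise for $b$ and $Z$. Thus $\E[I(a-b)^2]$ is at most the right side of \eqref{eq:ri}. By the Cauchy--Schwarz inequality, it is at least the left side.
\end{proof}

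Letting $N$ grow removes the last term.

\begin{coro}[Interchangeable Blocks]\label{cor:blocks}
Suppose that $\rho$ has a random utility foundation. Then
\[
\rho(x|B+2Y)-2\rho(x|B+Y+Z)+\rho(x|B+2Z)\ge0 .
\]
If equality holds, then $\rho(x|B+D+Y)=\rho(x|B+D+Z)$ for every $D$.
\end{coro}

In words, suppose that $Y$ can be exchanged for $Z$ twice in succession without affecting $x$. Then the exchange cannot affect $x$ whatever else is added to $B$.

\subsection{Characterization}

Under APU it is easy to find blocks that can be exchanged twice. It suffices to split one alternative into two with the same total probability.

\begin{definition}[Balanced Menu]
A menu $\{x,y,z,z'\}$ is balanced if all four alternatives have positive probability in it, and the probability of $y$ is the sum of those of $z$ and $z'$.
\end{definition}

Take a balanced menu with index $\lambda$, and put $Y=\{y\}$ and $Z=\{z,z'\}$. At $\lambda$, the two blocks contribute equally to the sum in \eqref{eq:apu}. So $\lambda$ is also an index of $x+2Y$ and of $x+2Z$, and every APU model satisfies
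\begin{equation}\tag{$*$}\label{eq:flat}
\rho(x|x+2Y)=\rho(x|x+Y+Z)=\rho(x|x+2Z).
\end{equation}
This is the equality case of Corollary~\ref{cor:blocks}. It leads to our main result.\footnote{Proofs that do not follow their statements are collected in Appendix~\ref{app}.}

\begin{thm}[Only Logit]\label{thm:main}
An APU model has a random utility foundation if and only if there are $\eta>0$ and constants $a_j,b_j$ such that
\[
c_j(p)=\eta\,p\log p+a_jp+b_j\qquad\text{for every }j\in J .
\]
In that case the model is logit.
\end{thm}

The scale $\eta$ must be common to all types. Even entropy costs therefore lose their foundation once their scales differ across alternatives.

To see the mechanism, take the quadratic cost $c(p)=p^2/2$ and the utilities
\[
(u_x,u_y,u_z,u_{z'})=(\tfrac12,\tfrac14,\tfrac18,\tfrac18).
\]
Table~\ref{tab} reports the probability of $x$ against five sets of rivals. By the first three entries, a random utility foundation would have to treat $Y$ and $Z$ as interchangeable. The last two entries show that the model does not.

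\begin{table}[ht]
\centering
\begin{tabular}{lccccc}
\toprule
Rivals & $2Y$ & $Y+Z$ & $2Z$ & $Y$ & $Z$\\
\midrule
Probability of $x$ & $1/2$ & $1/2$ & $1/2$ & $5/8$ & $7/12$\\
\bottomrule
\end{tabular}
\caption{Choice probabilities under a quadratic cost.}
\label{tab}
\end{table}

The proof follows this example. By Corollary~\ref{cor:blocks}, two blocks with equal probability at one index keep equal probability when an entrant raises the index. This gives a Cauchy equation, whose only solutions make $g_j$ exponential. The argument reaches only probabilities below one half, because two copies of a block must fit in one menu. Hausdorff's moment theorem then extends the conclusion to the remaining probabilities.

\begin{rmk}
The failure does not depend on exact copies. For a fixed set of alternatives, the rationalizable choice probabilities form a closed polytope, and APU probabilities are continuous in utilities. So every non-logit model fails on an open set of utility vectors.
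\end{rmk}

\section{Markets of Bounded Size}\label{sec:finite}

Theorem~\ref{thm:main} asks for rationalizability in markets of every size. We now fix the size and measure how far from logit the model can be. Our measure is observable and uses menus of at most four alternatives.

\begin{definition}[Splitting Gap]
The splitting gap of $\rho$ is
\[
\Gamma(\rho):=\sup\bigl|\rho(x|\{x,y\}+D)-\rho(x|\{x,z,z'\}+D)\bigr|,
\]
where the supremum is over balanced menus $\{x,y,z,z'\}$ and sets $D$ with $|D|\le1$.
\end{definition}

Logit has $\Gamma(\rho)=0$, since balance means that the weight of $y$ equals the combined weight of $z$ and $z'$. Table~\ref{tab} shows that the quadratic cost has $\Gamma(\rho)\ge1/24$.

\begin{thm}[Approximate Logit]\label{thm:finite}
\leavevmode
\begin{enumerate}
\item[(i)] Every $n$-rationalizable APU model with $n\ge8$ satisfies
\[
\Gamma(\rho)\le\sqrt{\frac{3}{2(n-7)}} .
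\]
\item[(ii)] There is a constant $\gamma_0>0$ such that, for every $n$, some $n$-rationalizable APU model with a single type has $\Gamma(\rho)\ge\gamma_0/n$.
\end{enumerate}
\end{thm}

Part (i) needs no bound on the curvature of the costs. It turns any observed gap into an explicit market size at which the fitted model contradicts random utility. Part (ii) shows that Theorem~\ref{thm:main} would be false if we required rationalizability for only one $n$, however large. We do not determine the exact rate between $n^{-1}$ and $n^{-1/2}$.

\section{Homothetic Demand Systems}\label{sec:demand}

Now let the alternatives be varieties of a good. There is one type, variety $x$ has price $\pi_x$, and $u_x=-\log\pi_x$. We read $\rho(x|A)$ as an expenditure share. A random utility foundation then says that these shares could come from consumers who each spend a fixed budget on their favorite available variety. CES shares are proportional to $\pi_x^{-1/\eta}$, so CES is logit in this notation.

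Matsuyama and Ushchev (2017) distinguish three generalizations of CES. In \emph{single-aggregator} demand, the shares have the form \eqref{eq:apu}, so Theorem~\ref{thm:main} applies directly. The other two classes are defined through a price index $P(A)$. Writing $\Phi:=-\log P$, their shares are given by Shephard's lemma:
\[
\rho(x|A)=\partial\Phi(A)/\partial u_x .
\]

\begin{definition}[Implicitly Additive Demand]
A demand system is Kimball if
\[
P(A)=\min_{r\in\Delta(A)}\sum_{y\in A}\pi_y\,\kappa(r_y),
\]
where $\kappa:[0,1]\to\R$ is continuous, strictly increasing, strictly convex and continuously differentiable on $(0,1)$, with $\kappa(0)=0$. It is indirectly implicitly additive if
\[
\sum_{y\in A}g\bigl(u_y-\Phi(A)\bigr)=1,
\]
where $g:\R\to[0,\infty)$ is continuously differentiable and nondecreasing, $g'>0$ wherever $g>0$, $\inf g=0$ and $\sup g>1$.
\end{definition}

The first formula is the unit cost of the aggregate $Q$ defined by $\sum_y\Upsilon(q_y/Q)=1$, where $\Upsilon=\kappa^{-1}$. Both definitions allow choke prices.

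These shares need not be of the APU form, so \eqref{eq:flat} is no longer available. However, the replica inequality can be integrated into a restriction on the price index.

\begin{prop}[Log-Convexity of the Price Index]\label{prop:index}
Suppose that a Kimball or indirectly implicitly additive system has a random utility foundation. Then, for all menus $B,Y,Z$,
\[
P(B+Y+Z)^2\le P(B+2Y)\,P(B+2Z).
\]
If equality holds, then $P(B+D+Y)=P(B+D+Z)$ for every $D$.
\end{prop}

Under Kimball demand, splitting a variety puts the three indices in arithmetic progression. The inequality then forces them to be equal. Under indirect implicit additivity they are equal from the start. Either way we obtain a Cauchy equation, as before.

\begin{thm}[Only CES]\label{thm:ces}
A Kimball or indirectly implicitly additive demand system has a random utility foundation if and only if its expenditure shares are CES.
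\end{thm}

\section{Conclusion}

We have characterized the additive perturbed utility models that can be read as the behavior of a population of maximizers. Only logit can be read in this way in every market. In markets of bounded size other costs survive, but their splitting gap must vanish as the bound grows. The same conclusion singles out CES within the three standard classes of homothetic demand.

The reason is the same in each case. These models are tractable because one index summarizes the competition in a menu, so blocks that contribute equally to the index are exact substitutes at that menu. Under random utility with many copies, such an equivalence must persist when further alternatives enter, and this persistence leads to logit. An analyst who wants other substitution patterns must therefore give up either the additive structure or the population interpretation. The exact rate in Theorem~\ref{thm:finite}, and the corresponding question for nested costs, remain open.

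\appendix

\section{Proofs}\label{app}

We begin with two lemmas that are used for both Theorem~\ref{thm:main} and Theorem~\ref{thm:ces}. We use the standard fact that a continuous function on $(0,s_0)$ satisfying $f(p+q)=f(p)+f(q)$ whenever $p+q<s_0$ is linear.

\begin{lemma}[Persistent Splitting]\label{lem:cauchy}
Let $s_0>0$. Let $g:\R\to[0,\infty)$ be continuous and nondecreasing, with $\inf g=0$ and $\sup g>s_0$, and strictly increasing on $I:=\{v:0<g(v)<s_0\}$. For $p\in(0,s_0)$ and $t\ge0$, put $T_t(p):=g(g^{-1}(p)-t)$. Suppose that
\[
T_t(p+q)=T_t(p)+T_t(q)\qquad\text{whenever }t\ge0,\ \ p,q>0,\ \ p+q<s_0 .
\]
Then there are $K,\eta>0$ such that $g(v)=Ke^{v/\eta}$ whenever $Ke^{v/\eta}<s_0$. In particular, $g>0$ everywhere.
\end{lemma}

\begin{proof}
Each $T_t$ is linear. Hence there is a function $\theta$ with $g(v-t)=\theta(t)g(v)$ for all $v\in I$ and $t\ge0$. It is continuous with $\theta(0)=1$, so it is positive on some interval $[0,t_0]$ with $t_0>0$. Thus $v\in I$ implies $[v-t_0,v]\subseteq I$. It follows that $I=(-\infty,v_1)$, where $g(v_1)=s_0$. Applying the identity twice now gives $\theta(t+t')=\theta(t)\theta(t')$. Since $\theta$ is continuous, positive and strictly decreasing, $\theta(t)=e^{-t/\eta}$ for some $\eta>0$. The claim follows.
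\end{proof}

\begin{lemma}[Large Menus Determine Small Menus]\label{lem:moment}
Let $\rho$ have a random utility foundation, and let $\rho^L$ be logit. Suppose that the two agree on every menu in which all $\rho^L$-probabilities are below $1/2$. Then $\rho=\rho^L$.
\end{lemma}

\begin{proof}
Fix $x\in A$ and an alternative $y$, and put $m_k:=\rho(x|A+ky)$ for $k\ge0$. Take an order that rationalizes $\rho$ on $A+(k+r)y$. By inclusion--exclusion,
\[
\sum_{i=0}^r(-1)^i\binom ri m_{k+i}
\]
is the probability that $x$ is best in $A+ky$ and lies below each of the other $r$ copies of $y$. It is therefore nonnegative. Hausdorff's theorem (Feller, 1971, Section VII.3) states that a sequence with this property for all $k,r\ge0$ has the form $m_k=\int_{[0,1]}t^k\,d\mu$ for a finite measure $\mu$. In the same way, $\rho^L$ yields a measure $\mu^L$.

For some $k_0$, all logit probabilities in $A+ky$ are below $1/2$ once $k\ge k_0$. Hence $t^{k_0}d\mu$ and $t^{k_0}d\mu^L$ have the same moments, and so they coincide. Thus $\mu=\mu^L$ on $(0,1]$. Taking $k=1$ gives $\rho(x|A+y)=\rho^L(x|A+y)$. Every menu that contains $x$ and another alternative has the form $A+y$.
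\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

If the costs have the stated form, then \eqref{eq:apu} makes $\rho(x|A)$ proportional to $e^{(u_x-a_{j(x)})/\eta}$. The model is then logit and has a foundation.

Conversely, suppose that $\rho$ has a foundation. For $p\in(0,1)$ and $t\ge0$, write $T^j_t(p):=g_j(c_j'(p)-t)$.

\medskip\noindent\emph{Step 1.} We claim that for all types $i,j$, all $p,q>0$ with $s:=p+q<1/2$, and all $t\ge0$,
\begin{equation}\label{eq:split}
T^i_t(1-2s)>0\quad\Longrightarrow\quad T^i_t(s)=T^j_t(p)+T^j_t(q).
\end{equation}
Let $x$ and $y$ have type $i$ and utilities $c_i'(1-2s)$ and $c_i'(s)$. Let $z$ and $z'$ have type $j$ and utilities $c_j'(p)$ and $c_j'(q)$. The menu $\{x,y,z,z'\}$ has index $0$ and is balanced. By \eqref{eq:flat} and Corollary~\ref{cor:blocks},
\begin{equation}\label{eq:entrant}
\rho(x|\{x,y,d\})=\rho(x|\{x,z,z',d\})\qquad\text{for every alternative }d .
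\end{equation}
Suppose that $T^i_t(1-2s)>0$, and set $r:=1-T^i_t(1-2s)-T^i_t(s)$. Then $s\le r<1$. Let $d$ have type $i$ and utility $c_i'(r)+t$. The menu $\{x,y,d\}$ has index $t$, so both sides of \eqref{eq:entrant} equal $g_i(u_x-t)$. This number lies in $(0,1)$, where $g_i$ is injective. Hence the index of $\{x,z,z',d\}$ is also $t$. The probabilities in each of the two menus sum to one, which gives \eqref{eq:split}.

\medskip\noindent\emph{Step 2.} Take $i=j$ and $s<1/3$. If $T^i_t(1-2s)=0$, then $T^i_t$ also vanishes at $s$, $p$ and $q$, since these are smaller than $1-2s$. So the conclusion of \eqref{eq:split} holds for every $t\ge0$. Lemma~\ref{lem:cauchy} with $s_0=1/3$ shows that $g_i>0$ everywhere.

The premise of \eqref{eq:split} therefore always holds. Lemma~\ref{lem:cauchy} with $s_0=1/2$ now gives $K_i,\eta_i>0$ such that
\begin{equation}\label{eq:exp}
g_i(v)=K_ie^{v/\eta_i}\qquad\text{whenever }K_ie^{v/\eta_i}<1/2 .
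\end{equation}
For two types $i$ and $j$, \eqref{eq:split} reads $e^{-t/\eta_i}s=e^{-t/\eta_j}s$. So all $\eta_i$ have a common value $\eta$.

\medskip\noindent\emph{Step 3.} Let $\rho^L$ be the logit model with parameters $\eta$ and $(K_j)$. Consider a menu $A$ in which all $\rho^L$-probabilities are below $1/2$. By \eqref{eq:exp}, the number $\eta\log\sum_{y\in A}K_{j(y)}e^{u_y/\eta}$ is an index of $A$, and $\rho(\cdot|A)=\rho^L(\cdot|A)$. Lemma~\ref{lem:moment} gives $\rho=\rho^L$.

Finally, fix a type $j$ and $p\in(0,1)$. Choose $x$ and $y$ of type $j$ with $K_je^{u_x/\eta}=p$ and $K_je^{u_y/\eta}=(1-p)/2$. Since $\rho=\rho^L$, these numbers are their probabilities in the menu $x+2y$. By \eqref{eq:exp} applied to $y$, the index of that menu is $0$. Hence $g_j(u_x)=p$, that is, $c_j'(p)=\eta\log(p/K_j)$. Integrating completes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:finite}}

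\noindent\emph{Part (i).} Given a balanced menu, apply Proposition~\ref{prop:replica} with $B=\{x\}$, $Y=\{y\}$, $Z=\{z,z'\}$ and $N=\lfloor(n-2)/3\rfloor\ge2$. By \eqref{eq:flat}, only the last term on the right of \eqref{eq:ri} remains. The bound follows from $N-1\ge(n-7)/3$.

\medskip\noindent\emph{Part (ii).} Fix $0<\delta\le1/(2000n)$. Let $h(t):=t-\delta t^2$, and let $t_1$ be the smaller root of $h(t)=1$, so that $h$ increases from $0$ to $1$ on $[0,t_1]$. Consider the cost
\[
c(p):=\int_0^p\log h^{-1}(r)\,dr,
\]
for which $g(v)=h(e^v)$ whenever $e^v\le t_1$.

\medskip\noindent\emph{Step 1: a series for $\rho$.} For a given menu, put $w_y:=e^{u_y}$, $W:=\sum_yw_y$ and $M:=\sum_yw_y^2$. Let $C_\ell$ be the Catalan numbers, and let $\mathcal C(t):=\sum_{\ell\ge0}C_\ell t^\ell$. Recall that $\mathcal C=1+t\,\mathcal C^2$ and $C_{\ell+1}\le4C_\ell$.

The number $\zeta:=\mathcal C(\delta M/W^2)/W$ satisfies $W\zeta-\delta M\zeta^2=1$. It also satisfies $w_y\zeta\le\mathcal C(\delta)=t_1$ for every $y$. So $-\log\zeta$ is an index, and the probability of $x$ is $h(w_x\zeta)=w_xF(w)$, where
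\[
F(w):=\sum_{\ell\ge0}\delta^\ell\Bigl[C_\ell\,\frac{M^\ell}{W^{2\ell+1}}-\delta w_x\,C_{\ell+1}\,\frac{M^\ell}{W^{2\ell+2}}\Bigr].
\]
Since $\delta M/W^2\le\delta<1/4$, the series is smooth on $\{w\ge0:w_x>0\}$ and may be differentiated term by term. Setting $w_y=0$ removes $y$ from the menu.

\medskip\noindent\emph{Step 2: reduction to derivatives.} By Falmagne (1978), the choice probabilities on the submenus of $X$ are rationalizable if and only if
\[
\sum_{A\subseteq A'\subseteq X}(-1)^{|A'\setminus A|}\rho(x|A')\ge0\qquad\text{for all }x\in A\subseteq X .
\]
Let $|X|\le n$, $S:=X\setminus A$ and $k:=|S|$. We may assume $k\ge1$, and we have $k+1\le n$. Let $\partial_S$ denote one differentiation in each variable $w_y$ with $y\in S$. The displayed sum is the integral of $w_x(-1)^k\partial_SF$ over the box $\prod_{y\in S}[0,e^{u_y}]$. It therefore suffices to show that $(-1)^k\partial_SF\ge0$. By homogeneity we may evaluate at a point where $W=1$, and then $w_x\le1$ and $0<M\le1$.

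\medskip\noindent\emph{Step 3: the derivatives of one term.} For $m\in\{2\ell+1,2\ell+2\}$, the product rule gives
\[
R(\ell,m):=\frac{(-1)^k}{k!}\,\partial_S\frac{M^\ell}{W^m}
=\sum_{i=0}^{\min(\ell,k)}(-2)^i\,\frac{\ell!}{(\ell-i)!}\,e_i\,M^{\ell-i}\,\frac{(m+k-i-1)!}{(m-1)!\,k!},
\]
where $e_i$ is the $i$th elementary symmetric polynomial in $(w_y)_{y\in S}$. The term with $i=0$ is $R_0(\ell,m):=M^\ell\binom{m+k-1}{k}$, and
\begin{equation}\label{eq:ratio}
R_0(\ell,2\ell+2)\le n\,R_0(\ell,2\ell+1).
\end{equation}
We have $(i+1)e_{i+1}\le e_1e_i\le e_i$ and $m+k-i-1\ge k$. So, in absolute value, term $i+1$ is at most $\frac{2(\ell-i)}{(i+1)Mk}$ times term $i$. This has two consequences:
\begin{align}
\tfrac12R_0(\ell,m)\le R(\ell,m)&\le R_0(\ell,m)&&\text{if }4\ell\le Mk,\label{eq:small}\\
|R(\ell,m)|&\le\Bigl(1+\frac2{Mk}\Bigr)^\ell R_0(\ell,m)&&\text{always.}\label{eq:large}
\end{align}
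The first holds because the sum then alternates and each term is at most half the previous one. The second follows from the binomial theorem.

\medskip\noindent\emph{Step 4: summation.} Write $(-1)^k\partial_SF/k!=\sum_{\ell\ge0}G_\ell$, where
\[
G_\ell:=\delta^\ell\bigl[C_\ell R(\ell,2\ell+1)-\delta w_xC_{\ell+1}R(\ell,2\ell+2)\bigr].
\]
First, $G_0\ge1-\delta n$. Next, if $4\ell\le Mk$, then \eqref{eq:ratio} and \eqref{eq:small} give
\[
G_\ell\ge\delta^\ell C_\ell\,R_0(\ell,2\ell+1)\bigl(\tfrac12-4\delta n\bigr)\ge0 .
\]
Finally, suppose that $4\ell>Mk$, so that $\ell\ge1$. By \eqref{eq:ratio} and \eqref{eq:large},
\[
|G_\ell|\le(1+4\delta n)(4\delta)^\ell H_\ell,\qquad H_\ell:=\Bigl(M+\frac2k\Bigr)^\ell\binom{2\ell+k}{2\ell}.
\]
If $\ell\le k$, then $M+2/k\le6\ell/k$ and
\[
\binom{2\ell+k}{2\ell}\le\Bigl(\frac{3ek}{2\ell}\Bigr)^{2\ell}\le\Bigl(\frac{17k^2}{\ell^2}\Bigr)^\ell .
\]
If $\ell>k$, then $M+2/k\le3$ and $\binom{2\ell+k}{2\ell}\le8^\ell$. In both cases $H_\ell\le(102n)^\ell$. Since $408\,\delta n<1/4$, we obtain $|G_\ell|\le2\cdot4^{-\ell}$. Therefore
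\[
\sum_{\ell\ge0}G_\ell\ge1-\delta n-\tfrac23>0,
\]
and the model is $n$-rationalizable.

\medskip\noindent\emph{Step 5: the gap.} Take the balanced menu with probabilities $(\frac12,\frac14,\frac18,\frac18)$ and index $0$. An alternative with probability $p$ in this menu has $\log w=\log p+\delta p+O(\delta^2)$. In any submenu, its probability $p'$ satisfies $\log p'=\log(w\zeta)-\delta p'+O(\delta^2)$. Up to $O(\delta^2)$, the log-odds of choosing $x$ are therefore
\begin{align*}
\log2+\delta\bigl(\tfrac12-\tfrac14\bigr)-\delta\bigl(\tfrac23-\tfrac13\bigr)&=\log2-\tfrac{\delta}{12}&&\text{in }\{x,y\},\\
\log2+\delta\bigl(\tfrac12-\tfrac18\bigr)-\delta\bigl(\tfrac23-\tfrac16\bigr)&=\log2-\tfrac{\delta}{8}&&\text{in }\{x,z,z'\}.
\end{align*}
The two probabilities differ by $\frac29\cdot\frac\delta{24}+O(\delta^2)=\frac{\delta}{108}+O(\delta^2)$, and this calculation does not involve $n$. So there is an absolute constant $\delta_0\in(0,1/2000]$ such that $\Gamma(\rho)\ge\delta/200$ for all $\delta\le\delta_0$. Taking $\delta=\delta_0/n$ completes the proof.\qed

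\subsection{Proof of Proposition~\ref{prop:index}}

In both classes, $\Phi$ has the following three properties.
\begin{enumerate}
\item[(a)] It is continuously differentiable in the utilities.
\item[(b)] Adding $t$ to every utility adds $t$ to $\Phi$.
\item[(c)] $\Phi(A+A')\to\Phi(A)$ as all utilities in $A'$ tend to $-\infty$.
\end{enumerate}
Property (b) is immediate. For Kimball demand, (a) follows from the envelope theorem, because the minimizer is unique. For (c), the bound $P(A+A')\le P(A)$ forces $r_y\to0$ for every $y\in A'$, and $\kappa$ is continuous. Under indirect implicit additivity, (a) follows from the implicit function theorem. For (c), the bound $\Phi(A+A')\ge\Phi(A)$ makes the terms of $A'$ in the defining equation tend to zero.

Let $x_v$ denote an alternative with utility $v$. By (a) and (c),
\[
\int_{-\infty}^V\rho(x_v|A+x_v)\,dv=\Phi(A+x_V)-\Phi(A).
\]
By (b) and (c), $\Phi(A+x_V)-V\to\Phi(x_0)$ as $V\to\infty$, and this limit does not depend on $A$. Hence, for finitely many menus $A_i$ and coefficients $\beta_i$ that sum to zero,
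\begin{equation}\label{eq:integral}
\sum_i\beta_i\log P(A_i)=\lim_{V\to\infty}\int_{-\infty}^V\sum_i\beta_i\,\rho(x_v|A_i+x_v)\,dv .
\end{equation}

Apply \eqref{eq:integral} to $B+2Y$, $B+Y+Z$ and $B+2Z$, with coefficients $1,-2,1$. The integrand is continuous. It is nonnegative by Corollary~\ref{cor:blocks}, applied to $x_v$ in the menu $B+x_v$. This proves the inequality.

If equality holds, the integrand vanishes for every $v$. Corollary~\ref{cor:blocks} then gives
\[
\rho(x_v|B+x_v+D+Y)=\rho(x_v|B+x_v+D+Z)\qquad\text{for all $v$ and $D$.}
\]
Applying \eqref{eq:integral} to $B+D+Y$ and $B+D+Z$, with coefficients $1,-1$, completes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:ces}}

CES shares are logit, so they have a foundation. For the converse, let $p,q>0$ with $s:=p+q<1/2$. In both cases below, $Y=\{y\}$ and $Z=\{z,z'\}$.

\medskip\noindent\emph{Kimball demand.} By convexity, an interior vector $r$ is the minimizer whenever $\pi_y\kappa'(r_y)$ is the same for all varieties in the menu. Give $x,y,z,z'$ the prices $1/\kappa'(r)$ for $r=1-2s,\ s,\ p,\ q$, respectively. These values of $r$ are then optimal in each of the menus $x+2Y$, $x+Y+Z$ and $x+2Z$. With $\psi:=\kappa/\kappa'$, we get
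\[
P\bigl(x+kY+(2-k)Z\bigr)=\psi(1-2s)+k\,\psi(s)+(2-k)\bigl[\psi(p)+\psi(q)\bigr],\qquad k=0,1,2 .
\]
The middle index is thus the arithmetic mean of the other two. By Proposition~\ref{prop:index}, it is at most their geometric mean. So all three are equal, and $\psi(p+q)=\psi(p)+\psi(q)$.

It follows that $\psi$ is linear on $(0,1/2)$. Hence $\kappa(r)=Kr^{1+\eta}$ there, with $K>0$, and with $\eta>0$ by strict convexity.

Now take a menu in which the CES shares $r_y\propto\pi_y^{-1/\eta}$ are all below $1/2$. They equalize $\pi_y\kappa'(r_y)$, so they form the minimizer. The expenditure on $y$ is $\pi_y\kappa(r_y)$, which is proportional to $r_y$. Thus $\rho$ agrees with CES on every such menu, and Lemma~\ref{lem:moment} extends the agreement to all menus.

\medskip\noindent\emph{Indirect implicit additivity.} Choose the utilities of $x,y,z,z'$ so that $g$ takes the values $1-2s,\ s,\ p,\ q$ at them. Then $\Phi=0$ on each of $x+2Y$, $x+Y+Z$ and $x+2Z$. By the equality case of Proposition~\ref{prop:index},
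\[
\Phi(\{x,y,d\})=\Phi(\{x,z,z',d\})\qquad\text{for every alternative }d .
\]
Given $t\ge0$, choose $d$ such that
\[
g(u_d-t)=1-g(u_x-t)-g(u_y-t),
\]
which is possible because the right side lies in $[s,1]$. Then $\Phi=t$ on the first menu, and hence on the second. Comparing the two defining equations gives
\[
g(u_y-t)=g(u_z-t)+g(u_{z'}-t).
\]
By Lemma~\ref{lem:cauchy}, there are $K,\eta>0$ such that $g(v)=Ke^{v/\eta}$ whenever $Ke^{v/\eta}<1/2$.

On the open set of utility vectors at which all CES shares are below $1/2$, we therefore have $\Phi(A)=\eta\log\sum_{y\in A}Ke^{u_y/\eta}$. Differentiating shows that $\rho$ is CES there. Lemma~\ref{lem:moment} completes the proof.\qed

\end{document}
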